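\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\APHL}{\textbf{(APHL)}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\RK}{\mathbf{K}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
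\newcommand{\rmm}{\mathrm{m}}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\title[Equidistribution implies the geometric sieve]{Equidistribution implies the geometric sieve: arithmetic purity for homogeneous varieties and definite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be an affine homogeneous space over $\BQ$, where $G$ is semisimple and simply connected, and $H$ is connected and lies in no proper normal subgroup. We show, uniformly in $X$, that the geometric sieve follows from equidistribution in residue classes to small moduli. We deduce:
\begin{enumerate}
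\item The arithmetic purity of the Hardy--Littlewood property off any place, whenever that property holds with a power saving, and unconditionally for maximal semisimple subgroups of absolutely simple groups;
\item The arithmetic purity of the local-global principle for representing forms of large minimum by a definite quadratic form, in codimension at least three;
\item The density of coprime polynomial values among the representations of a large square-free integer by a definite ternary form, using the recent zero-free half-plane for Dirichlet $L$-functions.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over $\BQ$ and let $Z\subset X$ be closed of codimension at least two. An integral point of $X$ is integral on $X\setminus Z$ when it avoids $Z$ modulo every prime. A prime $p$ should exclude a proportion $O(p^{-2})$ of the points, so removing $Z$ should only multiply their number by a convergent Euler product. The qualitative form of this expectation is Wittenberg's question on strong approximation \cite[Question 2.11]{Wit}. Its quantitative form is due to Cao and Huang \cite[Question 1.1]{CH2}.

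The difficulty comes from the primes that are too large for the points to be equidistributed modulo $p$. A bound for their contribution is called a \emph{geometric sieve}. Such bounds were proved for affine spaces by Ekedahl, Poonen and Bhargava \cite{Eke,Poo,Bha}, for projective quadrics by Browning and Heath-Brown \cite{BHB}, and for affine quadrics by Cao and Huang \cite{CH2} and by Cao, Huang and Zhang \cite{CHZ}. These proofs use the shape of the equations. Accordingly, the general criterion for purity in \cite[Theorem 3.1]{CH2} has two separate hypotheses, effective equidistribution and the geometric sieve. We prove that on homogeneous spaces the first implies the second.

Let $G\subset\GL_n$ be a connected semisimple simply connected $\BQ$-group. Let $X\subset\BA^n$ be a closed orbit with a rational point, whose stabilizer $H$ is connected and has no non-trivial $\BQ$-character. Write $\rmm_X$ for the Tamagawa measure and $\bdelta$ for the density function of Borovoi and Rudnick \cite{BR}, which is constant on $G(\RA)$-orbits. Given a place $v$ and a non-compact $G(\BQ_v)$-orbit $\CO\subset X(\BQ_v)$, put
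\[
\BB_v(N):=\{x\in\CO:\|x\|_v\leq N\},\qquad V(N):=\rmm_{X,v}(\BB_v(N)).
\]
Let $U=X\setminus Z$, where $Z$ is closed of codimension at least two and may be empty. Let $\CU=\CX\setminus\CZ$, where $\CX,\CZ$ are the Zariski closures in $\BA^n_\BZ$. A \emph{box} of $U$ is a set $B=B_S\times\prod_{p\notin S}\CU(\BZ_p)\subset U(\RA^v)$, where $S$ is a finite set of places containing $v$ and $\infty$, and $B_S$ is compact with boundary of measure zero. Put
\[
E(B,N):=X(\BQ)\cap(B\times\BB_v(N)),\qquad c(B):=\int_B\bdelta\diff\rmm_X^v,
\]
where the $v$-component of the argument of $\bdelta$ is taken in $\CO$. For $t$ prime to $S$, let $B(\xi,t)$ be the part of $B$ where $x\equiv\xi\bmod t$.

\begin{definition}[cf.\ \cite{BR,CH2,CHZ}]
We call $U$ \emph{Hardy--Littlewood off $v$} if $\#E(B,N)=(c(B)+o(1))V(N)$ for all $\CO$ and all boxes $B$ of $U$. If this holds for all $U$, then $X$ satisfies the \emph{arithmetic purity of the Hardy--Littlewood property}, or \APHL, \emph{off $v$}. A Hardy--Littlewood variety $X$ has a \emph{power saving} if, for each $\CO$, every compact subset of $X(\RA^v)$ lies in a box $B$ for which
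\[
\#E(B(\xi,t),N)=c(B(\xi,t))V(N)+O\big(t^AV(N)N^{-\eta}\big)
\]
uniformly in $\xi,t,N$, for some $A,\eta>0$.
\end{definition}

Our first result requires nothing of the equations of $X$.

\begin{theorem}\label{thm:APHL}
Assume that $H$ lies in no proper normal $\BQ$-subgroup of $G$, and that $X$ is Hardy--Littlewood off $v$. Let $Z\subset X$ be closed of codimension $j\geq2$, let $B$ be a box of $X$, and put
\[
\CN(M,N):=\#\{x\in E(B,N): x\bmod p\in\CZ(\BF_p)\text{ for some prime }p>M,\ p\notin S\}.
\]
\begin{enumerate}
\item For every $\varepsilon>0$ we have $\CN(N^\varepsilon,N)=o(V(N))$.
\item If $X$ has a power saving, then $X$ satisfies \APHL\ off $v$. Moreover there is $\delta>0$ such that, uniformly for $M\geq2$ and large $N$,
\begin{equation}\label{eq:tail}
\CN(M,N)\ll V(N)\Big(\frac1{M^{j-1}\log M}+N^{-\delta}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

For affine quadrics the power saving is provided by \cite{BG} and \cite[\S2.5]{CHZ}. So \eqref{eq:tail} replaces the term $(\log N)^{-1/2}$ in the geometric sieves of \cite{CH2,CHZ} by a power of $N$, and ternary forms need no longer be anisotropic. The theorem of Einsiedler, Margulis, Mohammadi and Venkatesh \cite{EMMV} takes us beyond symmetric spaces, for instance to $\SL_{27}/E_6$, $E_8/(G_2\times F_4)$ and $\SL_{ab}/(\SL_a\otimes\SL_b)$ with $a,b\geq3$.

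\begin{theorem}\label{thm:maximal}
Assume that $G$ is absolutely almost simple, and that $H$ is semisimple and maximal among the proper connected subgroups of $G_{\overline\BQ}$. Then \eqref{eq:tail} holds, and $X$ satisfies \APHL\ off every place $v$ for which $X(\BQ_v)$ is not compact.
\end{theorem}

Our sieve is uniform in $X$, and it does not need an infinite arithmetic group acting on the points. It therefore also applies to definite quadratic forms, where each variety has finitely many integral points and the variety itself varies. Here the role of strong approximation is played by the local-global principle of Ellenberg and Venkatesh \cite{EV}, made effective by Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}. We show that it survives the removal of a subset of codimension two.

\begin{theorem}\label{thm:forms}
Fix a positive definite integral quadratic form $q$ in $n_1$ variables, an integer $e\geq1$ and $\eta>0$. There is $\delta>0$ with the following property. Let $q'$ be a positive definite integral form in $1\leq n_2\leq n_1-3$ variables, primitively represented by $q$ over every $\BZ_p$. In the variety of representations of $q'$ by $q$, let $Z$ be a closed subset of codimension at least two, cut out by integral polynomials of degree at most $e$. Suppose that the coefficients of $q'$ and of these polynomials are bounded by $T$, and that $q'(y)\geq T^\eta$ for all non-zero $y\in\BZ^{n_2}$.

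Then the number of primitive representations $x$ of $q'$ by $q$ such that $x\bmod p\notin\CZ(\BF_p)$ for all primes $p$ is
\[
r(q',q)\Big(\prod_p(1-\rho_p)+O_{q,e,\eta}(T^{-\delta})\Big).
\]
Here $r(q',q)$ is the number of all primitive representations, and $\rho_p$ is the proportion of primitive representations over $\BZ_p$, for the invariant measure, that reduce into $\CZ$. If $T$ is large and $\rho_p<1$ for all $p$, then such an $x$ exists.
\end{theorem}

Some bound on the coefficients of $Z$ is necessary. Indeed, by the Chinese remainder theorem a linear section of codimension two can meet each representation modulo a prime of its own.

The last result concerns Linnik's problem, solved by Duke \cite{Duke} and by Duke and Schulze-Pillot \cite{DSP}. It applies in particular to the lattice points on the sphere $x_1^2+x_2^2+x_3^2=m$. For comparison, the sieve of \cite[\S5]{CHZ} amounts to treating $q=m$ along the sequence $m=m_0p_0^{2h}$.

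\begin{theorem}\label{thm:ternary}
Let $q$ be a positive definite integral ternary form, and let $f,g\in\BZ[x_1,x_2,x_3]$ be coprime over $\BQ$. There is $\delta>0$ such that, for all square-free $m\geq1$ represented by $q$ over every $\BZ_p$,
\[
\#\{x\in\BZ^3:q(x)=m,\ \gcd(f(x),g(x))=1\}=r(m,q)\Big(\prod_p(1-\rho_p)+O(m^{-\delta})\Big).
\]
Here $\rho_p$ is the proportion of solutions of $q=m$ over $\BZ_p$ at which $p$ divides $f$ and $g$.
\end{theorem}

We point out two limitations. First, Theorem \ref{thm:ternary} uses the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{QRH}. It serves only to find small split primes, and no other result here depends on it. Secondly, we do not settle the question of Cao and Huang when the Hardy--Littlewood property is given without a rate, as in the theorem of Eskin, Mozes and Shah \cite{EMS} on matrices with given characteristic polynomial. Theorem \ref{thm:APHL}(1) reduces that case to the primes below $N^\varepsilon$.

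\subsection*{Methods of proof and organisation of the article}
The union of $k$ translates $\gamma_i^{-1}Z$ lies on a hypersurface $F=0$ of degree $O(\sqrt k)$. A non-zero value $F(y)$ has only $O(\sqrt k)$ large prime factors. So if $k$ is a large constant and the points $\gamma_1y,\dots,\gamma_ky$ meet $Z$ modulo distinct large primes, then $F(y)=0$. Auxiliary divisors are used to bound greatest common divisors by Garc\'ia-Fritz and Pasten \cite{GFP} and by Barrios \cite{Bar}. The idea of playing many translates against few large primes appears in \cite{CH1} and \cite[\S4]{CHZ}.

To turn this into a density estimate we need translates that stay in the set being counted. We take $\gamma_i\in G(\BQ)$ bounded at the real place, with denominator a power of a small prime $\ell_i$. Then $\gamma_iy$ is integral exactly when $y$ satisfies a congruence condition at $\ell_i$, and the stabilizer guarantees that this condition can be met. These are neighbours in the sense of Kneser \cite{Kne}, which also underlie Linnik's ergodic method (see \cite{EMV}). Equidistribution to small moduli shows that most points have many neighbours. A $k$-th moment argument of K\H{o}v\'ari--S\'os--Tur\'an type then gives a power saving.

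The sieve is stated and proved in \S\ref{se:sieve}. Theorems \ref{thm:APHL} and \ref{thm:maximal} are deduced in \S\ref{se:HL}, and Theorems \ref{thm:forms} and \ref{thm:ternary} in \S\ref{se:definite}.

\subsection*{Notation}
The letters $p,\ell$ denote primes. We write $\RA$, $\RA_f$ and $\RA^v$ for the adeles, the finite adeles and the adeles off $v$, and $[G]=G(\BQ)\backslash G(\RA)$. The norm $\|\cdot\|_v$ is Euclidean if $v=\infty$ and is the maximum norm otherwise. A rational vector or matrix has \emph{height} at most $T$ if it equals $y/t$, where $t$ and the entries of $y$ are integers bounded by $T$. The \emph{degree} of a closed set is the sum of the degrees of its components.

We use the following standard facts \cite{Hei}. A subset of $\BA^n$ cut out by polynomials of degree at most $e$ has degree at most $e^n$. A closed set of degree $D$ and dimension $d$ is cut out by polynomials of degree at most $D$, and has at most $Dp^d$ points over $\BF_p$. Neither degree nor dimension increases on passing from a closed subset of $\BA^n_\BQ$ to a fibre of its closure over $\BZ$.

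\section{The geometric sieve for equidistributed points}\label{se:sieve}

All constants in this section depend only on the following data.

\begin{setting}\label{setting}\hfill
\begin{itemize}
\item $G\subset\GL_n$ is a connected semisimple simply connected $\BQ$-group with closure $\CG$ in $\GL_{n,\BZ}$. We put $K_p=\CG(\BZ_p)$ and $\RK=\prod_pK_p$, and we write $\RK(t)$ for the kernel of reduction modulo $t$.
\item $\Omega$ is a compact symmetric neighbourhood of the identity in $G(\BR)$.
\item $e\geq1$ is an integer and $0<\beta\leq1$.
\end{itemize}
\end{setting}

A representation that is not faithful is brought into this setting by adding a faithful summand, on which all our points have coordinates zero.

\subsection{Main theorem on large primes}
Let $X\subset\BA^n$ be any closed $G$-orbit defined over $\BQ$, of dimension $d\geq2$. Its degree is $O(1)$, as it is a linear image of $G$. Its stabilizers are reductive by Matsushima's criterion.

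\begin{definition}
A prime $\ell$ is \emph{split} for $X$ if $\CG$ is semisimple over $\BZ_\ell$ and:
\begin{enumerate}
\item[(S1)] $K_\ell$ acts transitively on $\CX(\BZ_\ell)$, and the image of this set in $\BF_\ell^n$ has at least $\ell^d/e$ elements;
\item[(S2)] some point of $\CX(\BZ_\ell)$ is fixed by a cocharacter $\lambda_\ell$ of $\CG_{\BZ_\ell}$ whose weights on $\BA^n$ lie in $[-e,e]$, and which projects non-trivially to every almost $\BQ$-simple factor of $G$.
\end{enumerate}
When (S1) holds, $\sigma_\ell$ denotes the $K_\ell$-invariant probability measure on $\CX(\BZ_\ell)$. If $t$ is composed of such primes, $\sigma(\xi,t)$ is the mass of the class $\xi\bmod t$ under $\prod_{\ell\mid t}\sigma_\ell$.
\end{definition}

\begin{definition}
A \emph{sieve datum of size $T$} on $X$ consists of:
\begin{itemize}
\item polynomials $f_1,\dots,f_s\in\BZ[x_1,\dots,x_n]$ of degree at most $e$, with coefficients bounded by $T$, whose zero locus $Z\subset\BA^n_\BQ$ lies in $X$ and has dimension at most $d-2$;
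\item for each $p$, a subset $Z_p\subset\overline\BF_p^{\,n}$ cut out by polynomials of degree at most $e$, on which all the $f_i$ vanish.
\end{itemize}
A point of $\overline\BF_p^{\,n}$ is \emph{movable} if its $\CG(\overline\BF_p)$-orbit is not contained in $Z_p$. A point $x\in X(\BQ)$ is \emph{caught at $p$} if it is $p$-integral and reduces to a movable point of $Z_p$.
\end{definition}

Discarding linearly dependent polynomials, we always assume $s=O(1)$.

\begin{theorem}\label{thm:main}
There exist $\alpha,\delta>0$ with the following property. Let $T\geq R\geq2$. Let $X$ carry a sieve datum of size $T$, and let $\CP$ be a set of split primes. Let $\mu$ be a probability measure on the points of $X(\BQ)$ that have height at most $T$ and are integral at all primes of $\CP$. Let $\nu\leq\mu$ be a measure. Assume:
\begin{enumerate}
\item[(H1)] $|\mu\{x\equiv\xi\bmod t\}-\sigma(\xi,t)|\leq t^e/R$ for all $t$ composed of primes of $\CP$ and all $\xi$;
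\item[(H2)] $\#(\CP\cap[Q,2Q])\geq Q^{1/2}$ for $R^\alpha\leq Q\leq R$;
\item[(H3)] $\nu(x)\leq\mu(\gamma x)$ whenever $\ell\in\CP$, the element $\gamma\in G(\BQ)\cap\Omega$ lies in $K_p$ for all $p\neq\ell$, and $\gamma x$ is $\ell$-integral.
\end{enumerate}
Then
\[
\nu\{x:x\text{ is caught at some prime }p>T^\beta\}\ll R^{-\delta}.
\]
\end{theorem}

In practice $\nu$ counts the points in a region and $\mu$ those in a slightly larger one. When $G(\BR)$ is compact we shall take $\nu=\mu$.

\subsection{Intermediate lemmas}
For a split prime $\ell$, put $D_\ell=K_\ell\lambda_\ell(\ell)K_\ell$ and $N_\ell=\#(D_\ell/K_\ell)$, and let
\[
\CT_\ell:=\{\gamma\in G(\BQ)\cap\Omega:\ \gamma\in D_\ell,\ \gamma\in K_p\text{ for all }p\neq\ell\}.
\]
For $\gamma\in\CT_\ell$, the matrices $\ell^e\gamma^{\pm1}$ are integral with entries $O(\ell^e)$.

Normalize Haar measures so that $[G]$ and all the $K_p$ have volume one. Let $\mathsf A_\ell$ be the operator on $L^2([G])$ that averages right translations over $D_\ell$. We use property $(\tau)$ in the following form: there is $0<\kappa<1$ such that
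\begin{equation}\label{eq:tau}
\Big|\langle\mathsf A_\ell\Phi_1,\Phi_2\rangle-\int\Phi_1\int\Phi_2\Big|\ll\ell^{-\kappa}\|\Phi_1\|_2\|\Phi_2\|_2
\end{equation}
for all real $\Phi_1,\Phi_2\in L^2([G])$.

To obtain this form, write $G=\prod_i\operatorname{Res}_{F_i/\BQ}G_i$ with $G_i$ absolutely almost simple, and let $\ell$ be large. By (S2), for each $i$ the cocharacter $\lambda_\ell$ is non-trivial at some place $w\mid\ell$ of $F_i$. A tensor power of bounded order of $L^2_0([G_i])$ is a tempered representation of $G_i(F_{i,w})$; see \cite{Clo} and \cite[\S4]{EMMV}. By \cite{CHH}, its spherical matrix coefficients are bounded by a fixed positive power of the Harish-Chandra function. At $\lambda_\ell(\ell)$ this function is $O(\ell^{-1/3})$ by Macdonald's formula. This gives \eqref{eq:tau} for each factor, and $\mathsf A_\ell$ is the tensor product of the operators for the factors.

\begin{lemma}\label{le:hecke}
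There are $c_0,C_0>0$ such that the following hold for all large split primes $\ell$.
\begin{enumerate}
\item $\#\CT_\ell\gg N_\ell$.
\item Let $\Bbbk$ be an algebraically closed field whose characteristic is zero or exceeds $\ell^{C_0}$. Let $P$ be a polynomial over $\Bbbk$ of degree at most $e$ in the matrix entries, not identically zero on $\CG(\Bbbk)$. Then $P$ vanishes at $O(\ell^{-c_0}\#\CT_\ell)$ elements of $\CT_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,2$ let $O_i\subset G(\BR)$ be a fixed compact set, and let $C_i\subset\prod_{p\neq\ell}K_p$ be open and compact. Let $\varphi_i$ be the indicator function of $O_i\times C_i\times K_\ell$, and put $\Phi_i(g)=\sum_{\gamma\in G(\BQ)}\varphi_i(\gamma g)$. Since $\CG(\BZ)$ is discrete, $\Phi_i\ll1$, and so $\|\Phi_i\|_2^2\ll\vol(C_i)$. Unfolding gives
\begin{equation}\label{eq:unfold}
\langle\mathsf A_\ell\Phi_1,\Phi_2\rangle=\frac1{N_\ell}\sum_{\gamma\in G(\BQ)\cap D_\ell}\vol\big((O_2\times C_2)\cap\gamma(O_1\times C_1)\big).
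\end{equation}
Fix a compact neighbourhood $O$ of the identity with $OO^{-1}\subset\Omega$. Take $O_i=O$ and $C_i=\prod_{p\neq\ell}K_p$. Only elements of $\CT_\ell$ contribute to \eqref{eq:unfold}, and its left side is $\vol(O)^2+O(\ell^{-\kappa})$. This proves (1).

Put $c_0=\kappa/\dim G$ and choose a prime $r\in[\ell^{c_0},2\ell^{c_0}]$. Put $I=\#\CG(\BF_r)\asymp\ell^\kappa$. Take $O_1=O$ and $O_2=\Omega O$. Let $C_1$ be the kernel of reduction modulo $r$, and let $C_2$ be one of its cosets. Each $\gamma\in\CT_\ell$ in this coset contributes $\vol(O)/I$ to the sum in \eqref{eq:unfold}, while the left side is $O(I^{-2}+\ell^{-\kappa}I^{-1})$. So each class modulo $r$ contains $O(N_\ell/I)$ elements of $\CT_\ell$.

Choose monomials $b_1,\dots,b_u$ that form a basis of the functions of degree at most $e$ on $G$. They remain a basis in all large characteristics. Consider the matrix $(\ell^{e^2}b_i(\gamma))$, where $\gamma$ runs over the zeros of $P$ in $\CT_\ell$. It has rank less than $u$ over $\Bbbk$, and its minors are integers of size $\ell^{O(1)}$. If $C_0$ is large, it therefore has rank less than $u$ over $\BQ$. Thus some primitive integral combination of the $b_i$ vanishes at all these $\gamma$. It is non-zero on $\CG_{\BF_r}$, so it has $O(I/r)$ zeros in $\CG(\BF_r)$. Hence there are $O(N_\ell/r)$ such $\gamma$, and (2) follows from (1).
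\end{proof}

For $g\in D_\ell$ put $A_g:=\{y\in\CX(\BZ_\ell):gy\in\CX(\BZ_\ell)\}$. Membership of $A_g$, or of $gA_g$, depends only on the class of a point of $\CX(\BZ_\ell)$ modulo $\ell^e$.

\begin{lemma}\label{le:local}
Let $\ell$ be a large split prime. There is $s_\ell\geq\ell^{-en}$ such that $\sigma_\ell(A_g)=\sigma_\ell(gA_g)=s_\ell$ for all $g\in D_\ell$. With $m_\ell:=s_\ell\#\CT_\ell$, every $y\in\CX(\BZ_\ell)$ satisfies
\[
\#\{\gamma\in\CT_\ell:y\in A_\gamma\}\ll m_\ell,\qquad\#\{\gamma\in\CT_\ell:y\in\gamma A_\gamma\}\ll m_\ell.
\]
\end{lemma}

\begin{proof}
The number $\sigma_\ell(A_g)$ depends only on the double coset of $g$. The set $A_{\lambda_\ell(\ell)}$ is non-empty by (S2). All non-empty classes modulo $\ell^e$ have the same mass by (S1), so $s_\ell\geq\ell^{-en}$. The stabilizers are reductive, hence unimodular. So $\sigma_\ell$ is the restriction of an invariant measure on a $G(\BQ_\ell)$-orbit, which gives $\sigma_\ell(gA_g)=s_\ell$.

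The set $\{g\in D_\ell:y\in A_g\}$ is a union of cosets $K_\ell g$. By (S1) its volume does not depend on $y$, and so it equals $N_\ell s_\ell$ by Fubini's theorem. Two elements of $\CT_\ell$ in one coset differ by an element of the finite set $\CG(\BZ)\cap\Omega^2$. The first bound now follows from Lemma \ref{le:hecke}(1). The second is proved in the same way with the cosets $gK_\ell$.
\end{proof}

From now on we fix a sieve datum of size $T\geq2$. The next lemma is where the codimension of $Z$ enters.

\begin{lemma}\label{le:aux}
There are a constant $C_1$ and a non-zero integer $b$ with $|b|\leq T^{C_1}$ such that the following holds for all $k\geq1$. Let $\gamma_1,\dots,\gamma_k\in G(\BQ)$ have inverses of height at most $T$. Then there is $F\in\BZ[x_1,\dots,x_n]$ such that:
\begin{enumerate}
\item $F$ does not vanish identically on $X$, its degree is at most $C_1\sqrt k$, and its coefficients are bounded by $T^{C_1\sqrt k}$;
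\item if $p\nmid b$, $y$ is $p$-integral, and for some $i$ we have $\gamma_i\in K_p$ and $\gamma_iy\bmod p\in Z_p$, then $F(y)\equiv0\bmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof do not depend on $k$. Let $\mathfrak a\subset\BZ[x]$ be the ideal generated by $f_1,\dots,f_s$.

Let $J$ be a set of $d-1$ variables. As $\dim Z\leq d-2$, the ideal $\mathfrak a\BQ[x]$ contains a non-zero polynomial $\sum h_if_i$ that involves only the variables in $J$. By the degree bounds of elimination theory \cite{Her}, we may take $\deg h_i=O(1)$. The absence of the other variables is a linear condition on the coefficients of the $h_i$. So Cramer's rule gives a non-zero $a_J\in\mathfrak a$ in the variables of $J$, of degree at most $e_1=O(1)$ and with coefficients $T^{O(1)}$.

Give $x_i$ the weight $(e_1+1)^{n+1}+(e_1+1)^{i-1}$. Monomials of degree at most $e_1$ then have distinct weights, and among them larger degree implies larger weight. Let $b_JM_J$ be the term of largest weight in $a_J$, and put $b=\prod_Jb_J$. Call a monomial \emph{standard} if no $M_J$ divides it. A standard monomial has at most $d-2$ exponents exceeding $e_1$. So for $D\geq1$ there are $O(D^{d-2})$ standard monomials of degree at most $D$.

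Define an endomorphism $\Lambda$ of the group of integral polynomials of degree at most $D$ as follows. For a standard monomial $M$, put $\Lambda M=bM$. For any other monomial, choose $M_J\mid M$ and put
\[
\Lambda M=bM-\frac b{b_J}\cdot\frac M{M_J}\,a_J .
\]
Then $\Lambda P\equiv bP\bmod\mathfrak a$ for all $P$, and $\Lambda$ multiplies the sum of the absolute values of the coefficients by at most $T^{O(1)}$. It replaces each non-standard monomial by monomials of smaller weight. Hence for some $u=O(D)$ the image of $\Lambda^u$ lies in the span of the standard monomials, and the matrix of $\Lambda^u$ has entries $T^{O(D)}$.

Choose $d$ coordinates that are algebraically independent on $X$. Let $F$ be a polynomial of degree at most $D$ in these coordinates. It has at least $D^d/d!$ unknown coefficients. Let $t_i$ be the least common denominator of $\gamma_i^{-1}$, and impose
\[
\Lambda^u\big(t_i^DF(\gamma_i^{-1}x)\big)=0\qquad(1\leq i\leq k).
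\]
These are $O(kD^{d-2})$ linear equations with integer coefficients $T^{O(D)}$. For a suitable $D\asymp\sqrt k$ there are at least twice as many unknowns as equations. Siegel's lemma then gives a non-zero solution with coefficients $T^{O(D)}$, which proves (1). The equations imply $b^ut_i^DF(\gamma_i^{-1}x)\in\mathfrak a$. Substituting $x=\gamma_iy$ proves (2).
\end{proof}

We also need to know that one prime cannot serve many translates.

\begin{lemma}\label{le:generic}
Put $n_0=2n+2$. Let $Q$ be large, with $(2Q)^{C_0+e+1}\leq T^\beta$, and let $\ell_1,\dots,\ell_{n_0}\in[Q,2Q]$ be split primes. Choose $\gamma_i\in\CT_{\ell_i}$ uniformly and independently. Then, with probability $1-O(Q^{-c_0})$, there is no prime $p>T^\beta$ for which $\bigcap_{i\leq n_0}\gamma_i^{-1}Z_p$ contains a movable point.
\end{lemma}

\begin{proof}
First fix one prime $p>T^\beta$. We also allow $p=0$, with $Z_0=Z(\overline\BQ)$. We claim that any $n+1$ given translates share a movable point with probability $O(Q^{-c_0})$.

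Put $W_0=\BA^n$ and $W_i=W_{i-1}\cap\gamma_i^{-1}Z_p$, and condition on $\gamma_1,\dots,\gamma_{i-1}$. The set $W_{i-1}$ has at most $e^n$ irreducible components. In each component that contains a movable point, choose such a point $w$. For some defining polynomial $P$ of $Z_p$, the function $g\mapsto P(gw)$ is non-zero on the group. By Lemma \ref{le:hecke}(2), with probability $1-O(Q^{-c_0})$ none of the chosen points lies in $W_i$. In that event the largest dimension of a component containing a movable point drops. After $n+1$ steps no such component remains, which proves the claim.

Apply the claim with $p=0$ to $\gamma_1,\dots,\gamma_{n+1}$. Every point of $X(\overline\BQ)$ is movable. So outside an event of probability $O(Q^{-c_0})$, the polynomials $f_h(\gamma_ix)$ with $h\leq s$ and $i\leq n+1$ have no common zero over $\overline\BQ$. Clear their denominators. By the effective Nullstellensatz \cite{Her} and Cramer's rule, the ideal they generate in $\BZ[x]$ contains a non-zero integer of size $T^{O(1)}$. Any offending prime divides this integer. This leaves $O(1)$ primes $p>T^\beta$, determined by $\gamma_1,\dots,\gamma_{n+1}$. For each of them, apply the claim to the remaining $n+1$ elements.
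\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first choose the parameters. If $y$ has height at most $T$ and $F$ is as in Lemma \ref{le:aux}, then the numerator of $bF(y)$ is bounded by $T^{C_2\sqrt k}$, with $C_2$ independent of $k$. Fix $k\geq n_0$ such that
\begin{equation}\label{eq:k}
k/n_0>C_2\sqrt k/\beta .
\end{equation}
Put $Q=R^\alpha$ and $Q_0=R^{1/(n+e+1)}$. We may assume that $R$ is large, since $\nu$ has mass at most one. Take $\alpha$ so small that Lemma \ref{le:generic} applies and
\begin{equation}\label{eq:alpha}
(2Q)^{ke(2n+e)+1}\leq Q_0.
\end{equation}
Put $\CL=\CP\cap[Q,2Q]$, so that $\#\CL\geq Q^{1/2}$. Let $A$ be a set defined by congruences modulo the $e$-th powers of at most $k$ primes of $\CL$. By (H1) and \eqref{eq:alpha},
\begin{equation}\label{eq:level}
|\mu(A)-\sigma(A)|\leq(2Q)^{ke(n+e)}/R\leq(2Q)^{-ken-1},
\end{equation}
where $\sigma$ is the product of the $\sigma_\ell$. Let $\mathfrak B$ be the set of points caught at some $p>T^\beta$.

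\smallskip
\emph{Step I. Passing to neighbours.} For $\ell\in\CL$ define
\[
\psi_\ell(x)=\frac{\#\{\gamma\in\CT_\ell:x\in\gamma A_\gamma\}}{m_\ell},\qquad
\theta_\ell(y)=\frac{\#\{\gamma\in\CT_\ell:y\in A_\gamma,\ \gamma y\in\mathfrak B\}}{m_\ell},
\]
and let $\psi,\theta$ be their averages over $\CL$. By Lemma \ref{le:local}, all these functions are $O(1)$ and $\psi_\ell$ has mean one under $\sigma_\ell$. Expanding the square and using \eqref{eq:level} for pairs of distinct primes, we get
\[
\int(\psi-1)^2\diff\mu\ll\frac1{\#\CL}+\frac1Q\ll Q^{-1/2}.
\]
So $\psi\geq1/2$ outside a set of $\mu$-measure $O(Q^{-1/2})$. Now substitute $x=\gamma y$ and apply (H3) to $\gamma^{-1}$. Together with H\"older's inequality, this gives
\begin{equation}\label{eq:holder}
\begin{split}
\nu(\mathfrak B)&\ll Q^{-1/2}+\int_{\mathfrak B}\psi\diff\nu\leq Q^{-1/2}+\int\theta\diff\mu\\
&\leq Q^{-1/2}+\Big(\int\theta^k\diff\mu\Big)^{1/k}.
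\end{split}
\end{equation}

\smallskip
\emph{Step II. Expanding the moment.} In $\theta^k$, the terms with a repeated prime contribute $O(Q^{-1/2})$. For distinct $\ell_1,\dots,\ell_k\in\CL$ we have
\begin{equation}\label{eq:moment}
\int\theta_{\ell_1}\cdots\theta_{\ell_k}\diff\mu=\mathbb E\,\frac{\mu(Y_{\boldsymbol\gamma})}{s_{\ell_1}\cdots s_{\ell_k}}.
\end{equation}
Here $\boldsymbol\gamma=(\gamma_i)$ is uniform in $\prod_i\CT_{\ell_i}$, and $Y_{\boldsymbol\gamma}$ is the set of $y$ in the support of $\mu$ with $y\in A_{\gamma_i}$ and $\gamma_iy\in\mathfrak B$ for all $i$.

We have $\sigma(\bigcap_iA_{\gamma_i})=\prod_is_{\ell_i}\geq(2Q)^{-ken}$. So by \eqref{eq:level} the quotient in \eqref{eq:moment} is always at most $2$. Call $\boldsymbol\gamma$ \emph{generic} if every $n_0$ of its entries satisfy the conclusion of Lemma \ref{le:generic}. The other tuples contribute $O(Q^{-c_0})$ to \eqref{eq:moment}.

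\smallskip
\emph{Step III. Generic tuples.} Let $\boldsymbol\gamma$ be generic, and let $F$ be given by Lemma \ref{le:aux}. Let $y\in Y_{\boldsymbol\gamma}$, with $\gamma_iy$ caught at $p_i>T^\beta$. As $p_i>2Q$, we have $\gamma_i\in K_{p_i}$. So $y$ is $p_i$-integral and reduces to a movable point of $\gamma_i^{-1}Z_{p_i}$. By genericity no prime occurs $n_0$ times among the $p_i$. Thus the numerator of $bF(y)$ has at least $k/n_0$ distinct prime factors exceeding $T^\beta$. By \eqref{eq:k} it is zero. Therefore
\[
Y_{\boldsymbol\gamma}\subset X\cap\{F=0\}.
\]

This variety has dimension at most $d-1$ and degree $O(1)$. By (H2) there is a prime $\ell_0\in\CP\cap[Q_0,2Q_0]$, and $Y_{\boldsymbol\gamma}$ occupies $O(\ell_0^{d-1})$ classes modulo $\ell_0$. By (S1) and (H1),
\[
\mu(Y_{\boldsymbol\gamma})\ll\ell_0^{-1}+\ell_0^{n+e}/R\ll Q_0^{-1}.
\]
So the generic tuples contribute $O((2Q)^{ken}/Q_0)=O(Q^{-1})$ to \eqref{eq:moment}.

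Since $c_0<1/2$, we have shown that $\int\theta^k\diff\mu\ll Q^{-c_0}$. By \eqref{eq:holder}, the theorem holds with $\delta=\alpha c_0/k$. \qed

\section{Arithmetic purity of the Hardy--Littlewood property}\label{se:HL}

In this section $X=G/H$, $v$ and $\CO$ are fixed as in the introduction, and $H$ lies in no proper normal $\BQ$-subgroup of $G$. We use the volume asymptotics of \cite{BO}; see also \cite[\S2.7]{CHZ}. They give $V(N)\asymp N^a(\log N)^{a'}$ for some $a>0$ and $a'\geq0$, and the ratio of the two sides converges if $v=\infty$.

\begin{lemma}\label{le:split}
If $e$ is large, then for all large $p$ the set $\CX(\overline\BF_p)$ is a single orbit of dimension $d$ and \textup{(S1)} holds. For all large $Q$ there are $\gg Q/\log Q$ split primes in $[Q,2Q]$.
\end{lemma}

\begin{proof}
For large $p$ we have $\CX_{\BZ_p}=\CG/\mathcal H$, where $\mathcal H$ is reductive with connected fibres. The first assertion follows from Lang's theorem, Hensel's lemma and the Lang--Weil estimate.

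The image of $H$ in each almost $\BQ$-simple factor of $G$ is a non-trivial connected reductive group. So a maximal $\BQ$-torus of $H$ has non-trivial image in each factor, and so does a general cocharacter of this torus. This gives (S2) at every large prime that splits completely in the splitting field of the torus. Chebotarev's theorem finishes the proof.
\end{proof}

\subsection{A criterion for \APHL}
Only an equidistributed upper bound for the points is needed. A \emph{majorant} for a box $B$ of $X$ is a family of functions $W_N:X(\BQ)\to\BR_{\geq0}$ for which there are $A,\eta>0$ and a finite set of primes $S'$ such that:
\begin{enumerate}
\item[(M1)] $W_N\geq1$ on $E(B,N)$, and $|W_N|:=\sum_xW_N(x)\ll V(N)$;
\item[(M2)] $W_N$ is supported on points of height $O(N^A)$ that are integral outside $S'$;
\item[(M3)] $\sum_{x\equiv\xi\bmod t}W_N(x)=\sigma(\xi,t)|W_N|+O(t^AV(N)N^{-\eta})$ for $t$ prime to $S'$.
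\end{enumerate}

\begin{proposition}\label{pr:criterion}
If every box of $X$ has a majorant, then \eqref{eq:tail} holds. If this is so for every $\CO$ and $X$ is Hardy--Littlewood off $v$, then $X$ satisfies \APHL\ off $v$.
\end{proposition}

\begin{proof}
Choose generators $f_i$ of the ideal of $\CZ$ and put $Z_p=\CZ(\overline\BF_p)$. By Lemma \ref{le:split}, every point of $Z_p$ is movable when $p$ is large.

Choose a box $B^+$ and $C\geq1$ such that $B^+\times\BB_v(CN)$ contains all translates of $B\times\BB_v(N)$ by $\Omega\times\RK$. Let $W=W_{CN}$ come from a majorant for $B^+$, with $\eta\leq1$. Enlarge $S'$ to contain the primes of $S$ and the finitely many primes excluded so far. We may assume that $M$ exceeds all primes of $S'$ and that $|W|\geq V(N)N^{-\eta/2}$, since otherwise \eqref{eq:tail} follows from (M1).

Put $T=N^{A+1}$ and $R=N^{\eta/3}$, and define $\beta$ by $T^{\beta(n+A+1)}=N^{\eta/2}$. By (M3) and the bound $\#\CZ(\BF_p)\ll p^{d-j}$, the primes $M<p\leq T^\beta$ contribute
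\[
\ll V(N)\sum_{M<p\leq T^\beta}\big(p^{-j}+p^{n+A}N^{-\eta}\big)\ll V(N)\Big(\frac1{M^{j-1}\log M}+N^{-\eta/2}\Big)
\]
to $\CN(M,N)$. For the larger primes we apply Theorem \ref{thm:main} with $e\geq A$, with $\CP$ the set of split primes outside $S'$, and with
\[
\mu=W/|W|,\qquad\nu=\mathbf 1_{E(B,N)}/|W|.
\]
For large $N$, (H1) follows from (M3), (H2) from Lemma \ref{le:split}, and (H3) from the choice of $B^+$ and $C$. So these primes contribute $O(V(N)R^{-\delta})$. This proves \eqref{eq:tail}.

Now let $B$ be a box of $U=X\setminus Z$. For large $M$, let $B_M$ be the box of $X$ obtained by replacing $\CU(\BZ_p)$ with $\CX(\BZ_p)$ for all $p>M$. The Hardy--Littlewood property of $X$ and \eqref{eq:tail} give
\[
\limsup_{N\to\infty}\Big|\frac{\#E(B,N)}{V(N)}-c(B_M)\Big|\ll\frac1M.
\]
The sets $B_M$ decrease to $B$, so $c(B_M)\to c(B)$. Hence $U$ is Hardy--Littlewood off $v$.
\end{proof}

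\subsection{Proof of Theorem \ref{thm:APHL}}
Both $\bdelta$ and $\rmm_X$ are invariant under $\RK$. So $c(B(\xi,t))=\sigma(\xi,t)c(B)$ whenever all prime factors of $t$ are large. Under the hypothesis of (2), the indicator functions of the sets $E(B',N)$, for a suitable box $B'\supset B$, therefore form a majorant for $B$. Proposition \ref{pr:criterion} gives (2).

For (1), take $B^+$ and $C$ as in the last proof, and let $W$ be the indicator function of $E(B^+,CN)$. If $c(B^+)=0$ there is nothing to prove. Otherwise define $\mu,\nu,\CP$ as before, and take $T=N^2$ and $\beta=\min(1,\varepsilon/2)$. Fix a large $R$. Hypothesis (H1) is trivial for $t^e\geq R$. For the finitely many other $t$, it holds for large $N$ by the Hardy--Littlewood property. Theorem \ref{thm:main} gives
\[
\limsup_{N\to\infty}\CN(N^\varepsilon,N)/V(N)\ll R^{-\delta},
\]
and $R$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{thm:maximal}}
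Let $x_0\in X(\BQ)$ have stabilizer $H$, and let $\iota:\widetilde H\to H$ be the simply connected cover. Let $z$ be a rational generator of the line $\bigwedge^{\dim H}\operatorname{Lie}H$ in $\bigwedge^{\dim H}\operatorname{Lie}G$. By \cite[Theorem 1.5 and Appendix B]{EMMV}, there are $\kappa'>0$ and an adelic Sobolev norm $\CS$ such that
\begin{equation}\label{eq:EMMV}
\Big|\int_{[\widetilde H]}\Phi(\iota(h)g^{-1})\diff h-\int_{[G]}\Phi\Big|\ll\CS(\Phi)\prod_w\|g_wz\|_w^{-\kappa'}
\end{equation}
for all $g\in G(\RA)$ and $\Phi\in C_c^\infty([G])$. The integrals are against probability measures. The norm $\CS$ dominates the supremum norm and grows polynomially with the level.

The subgroup $\iota(\widetilde H(\RA))$ is normal in $H(\RA)$, so the invariant measure on $[H]$ is an average of $H(\RA)$-translates of the image of the measure on $[\widetilde H]$. As $H$ fixes $z$, \eqref{eq:EMMV} also holds with $[H]$ in place of $[\widetilde H]$.

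By maximality, $H$ has finite index in its normalizer. So the orbit $Gz$ is closed, by Luna's criterion \cite{Luna}, and the morphism $gx_0\mapsto gz$ is finite. The coordinates on $X$ are thus integral over the ring generated by the coordinates of $gz$. This morphism also has no zero. It follows that there is $c_1>0$ such that
\begin{equation}\label{eq:disc}
\prod_w\|g_wz\|_w\gg\|g_vx_0\|_v^{c_1}
\end{equation}
whenever $\|g_vx_0\|_v$ is large and the other components of $gx_0$ lie in a fixed compact subset of $X(\RA^v)$.

Let $\mathbf B$ be a measurable subset of the product of such a compact set with $\BB_v(N)$. Let $\varphi\in C_c^\infty(G(\RA))$ be non-negative with integral one, and put
\[
\Phi(g)=\sum_{\gamma\in G(\BQ)}\varphi(\gamma g),\qquad(\varphi*\mathbf 1_{\mathbf B})(x)=\int_{G(\RA)}\varphi(g)\mathbf 1_{\mathbf B}(g^{-1}x)\diff g.
\]
With Tamagawa measures, unfolding gives
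\[
\sum_{x\in G(\BQ)x_0}(\varphi*\mathbf 1_{\mathbf B})(x)=\int_{G(\RA)/H(\RA)}\mathbf 1_{\mathbf B}(gx_0)\int_{[H]}\Phi(hg^{-1})\diff h\diff g .
\]
We use \eqref{eq:EMMV} and \eqref{eq:disc} where $\|g_vx_0\|_v>N^{1/2}$. The rest of the region has volume $O(V(N^{1/2}))$. Only finitely many $G(\BQ)$-orbits contribute, and their main terms add up to the density $\bdelta$ by the computation of Tamagawa numbers in \cite[\S\S4--5]{BR}. So, for some $\eta>0$,
\begin{equation}\label{eq:smooth}
\sum_{x\in X(\BQ)}(\varphi*\mathbf 1_{\mathbf B})(x)=\int_{\mathbf B}\bdelta\diff\rmm_X+O\big(\CS(\Phi)V(N)N^{-\eta}\big).
\end{equation}

Take $\varphi$ with small support, and take $\mathbf B$ slightly larger or slightly smaller than $B\times\BB_v(N)$. Let $N\to\infty$ and then shrink the support. The boundary of $B_S$ is negligible. The ball $\BB_v(N)$ is $K_v$-invariant if $v$ is finite, and its volume has an asymptotic formula if $v=\infty$. So \eqref{eq:smooth} shows that $X$ is Hardy--Littlewood off $v$.

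Next fix a smooth $\varphi_\infty\geq0$ of integral one supported in $\Omega$. Take $B^+$ and $C$ as in the proof of Proposition \ref{pr:criterion}, with $B^+$ invariant under $\RK$. Let $W_N$ be the convolution of $\varphi_\infty$, at the real place, with the indicator function of $B^+\times\BB_v(CN)$. Apply \eqref{eq:smooth} to $\mathbf B=B^+(\xi,t)\times\BB_v(CN)$, with $\varphi$ the product of $\varphi_\infty$ and the normalized indicator function of $\RK(t)$. The left side is $\sum_{x\equiv\xi\bmod t}W_N(x)$, and $\CS(\Phi)\ll t^{O(1)}$. So $(W_N)$ is a majorant for $B$, and Proposition \ref{pr:criterion} applies. \qed

\section{The geometric sieve for definite quadratic forms}\label{se:definite}

In this section $G=\Spin(q)$ and $\Omega=G(\BR)$, and $X$ is the variety of representations of $q'$, or of $m$, by $q$. We let $\mu=\nu$ be the uniform probability measure on the primitive integral points of $X$. For every prime $p$, we now write $\sigma_p$ for the normalized measure on the primitive points of $\CX(\BZ_p)$ given by an invariant gauge form, and we define $\sigma(\xi,t)$ accordingly.

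At an odd prime dividing neither discriminant, every integral representation is primitive and has connected reductive stabilizer. So at such primes, apart from finitely many depending on $q$, both (S1) and (H3) hold, and $\sigma_p$ has its previous meaning.

We shall use two further local facts.
\begin{enumerate}
\item[(L1)] Let $p$ be large in terms of $q$. The map sending a representation to its Gram matrix is smooth at primitive points. By Witt's theorem, the reduction of such a point has an orbit of dimension $d=\dim X$. Its stabilizer has bounded degree, so its $\CG(\BF_p)$-orbit has $\gg p^d$ elements. Hence $\sigma_p$ gives mass $O(p^{-d})$ to each class modulo $p$.
\item[(L2)] For a fixed prime $p$, the same map has, at every primitive point, a maximal Jacobian minor of bounded valuation. By Hensel's lemma, each class modulo $p$ containing a primitive point of $\CX(\BZ_p)$ has mass $\gg_{p,q}1$.
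\end{enumerate}

\subsection{Sieving by the small primes}

\begin{lemma}\label{le:small}
Let $\mu$ be a probability measure on integral points of $X$ of height at most $T$. Take a sieve datum of size $T$ with $\CZ(\overline\BF_p)\subset Z_p$ for all $p$. Assume:
\begin{enumerate}
\item[(a)] $\rho_p\in[0,1]$ are numbers with $\rho_p\ll\gcd(p,\Delta)p^{-2}$, for an integer $1\leq\Delta\leq T^{O(1)}$;
\item[(b)] for some $A,\eta>0$ and all square-free $t$,
\[
\mu\{x\bmod p\in Z_p\text{ for all }p\mid t\}=\prod_{p\mid t}\rho_p+O(t^AT^{-\eta});
\]
\item[(c)] for every $\beta>0$ there is $\delta>0$ such that
\[
\mu\{x\bmod p\in Z_p\text{ for some }p>T^\beta\}\ll T^{-\delta}.
\]
\end{enumerate}
Then $\mu\{x\bmod p\notin Z_p\text{ for all }p\}=\prod_p(1-\rho_p)+O(T^{-\delta'})$ for some $\delta'>0$.
\end{lemma}

\begin{proof}
Take $\beta=\eta/(4A+4)$, the corresponding $\delta$, and $Y=T^{\min(\beta,\delta/2)}$. Below, $t$ is square-free and $\rho(t)=\prod_{p\mid t}\rho_p$. By (a),
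\begin{equation}\label{eq:rankin}
\sum_{t>Y}\rho(t)\leq Y^{-1/2}\prod_p(1+p^{1/2}\rho_p)\ll_\varepsilon Y^{-1/2}T^\varepsilon.
\end{equation}
Let $\pi(x)$ be the product of the primes $p\leq T^\beta$ with $x\bmod p\in Z_p$. By (c) it suffices to find the measure of $\{\pi=1\}$. The difference
\[
\mathbf 1_{\pi(x)=1}-\sum_{t\mid\pi(x),\ t\leq Y}(-1)^{\omega(t)}
\]
vanishes unless $\pi(x)>Y$, and it is always $O(Y)$. The points of $Z$ have measure $O(T^{-\delta})$ by (c), so they contribute $O(T^{-\delta/2})$.

For $x\notin Z$, the integer $\pi(x)$ divides a non-zero value $f_i(x)=T^{O(1)}$. So the difference is $O(T^\varepsilon)$ by the divisor bound. If $\pi(x)>Y$, then $\pi(x)$ has a divisor in $(Y,YT^\beta]$. By (b) and \eqref{eq:rankin}, this event has measure $O(Y^{-1/2}T^\varepsilon+T^{-\eta/2})$. The same two estimates show that the truncated sum has mean $\prod_p(1-\rho_p)$, with the same error.
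\end{proof}

\subsection{Proof of Theorem \ref{thm:forms}}
We may assume that $T$ is large, so that all integral points of $X$ have height at most $T$. We first show that, for some $\eta'>0$ and all $\xi,t$,
\begin{equation}\label{eq:formsequi}
\mu\{x\equiv\xi\bmod t\}=\sigma(\xi,t)+O(tT^{-\eta'}).
\end{equation}

The input is \cite[\S2.1]{ELMW}, which gives the following. Let $W\subset\BQ^{n_1}$ be a non-zero subspace of codimension at least three, with pointwise stabilizer $H_W\subset G$. Let $\Phi$ be a function on $[G]$ of level $L$, invariant under $G(\BR)$ and under the kernel of $G(\RA)\to\mathrm{SO}(q)(\RA)$. Then
\begin{equation}\label{eq:ELMW}
\Big|\int_{[H_W]}\Phi-\int_{[G]}\Phi\Big|\ll_q L\,\|\Phi\|_\infty\Big(\min_{0\neq w\in W\cap\BZ^{n_1}}q(w)\Big)^{-\kappa''},
\end{equation}
where the measures are probability measures and $\kappa''>0$ depends only on $n_1$.

The set $X(\BQ)$ is non-empty by the Hasse--Minkowski theorem. Since $n_1-n_2\geq3$, Witt's theorem and the theory of the spinor norm show that $X(\BQ)$, $X(\BR)$ and $X(\RA_f)$ are single orbits of $G(\BQ)$, $G(\BR)$ and $G(\RA_f)$.

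Let $\CR=\RK y$ be an orbit of primitive points of $\CX(\widehat\BZ)$. As $G(\BQ)\backslash G(\RA_f)$ is compact, we can write $gy=x_0\in X(\BQ)$ with $g$ in a compact set depending only on $q$. Then $x_0$ is a primitive representation of $q'$ by one of finitely many lattices commensurable with $\BZ^{n_1}$. So, if $W$ is the span of its image, the minimum in \eqref{eq:ELMW} is $\gg T^\eta$.

Let $\varphi$ be the indicator function of $G(\BR)\times\{u\in\RK:uy\equiv\xi\bmod t\}$, and put $\Phi(h)=\sum_{\gamma\in G(\BQ)}\varphi(\gamma hg)$. This function is bounded, has level $O(t)$, and has the required invariance. Unfolding gives
\[
\int_{[H_W]}\Phi=w_\CR\,\#\{x\in X(\BQ)\cap\CR:x\equiv\xi\bmod t\},\qquad\int_{[G]}\Phi=c_q\,\sigma_\CR(\xi,t).
\]
Here $w_\CR$ is the volume of $H_W(\RA)\cap G(\BR)g\RK g^{-1}$, the constant $c_q$ is the volume of $G(\BR)\RK$, and $\sigma_\CR$ is the invariant probability measure on $\CR$. By \eqref{eq:ELMW},
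\[
\#\{x\in X(\BQ)\cap\CR:x\equiv\xi\bmod t\}=\frac{c_q}{w_\CR}\big(\sigma_\CR(\xi,t)+O(tT^{-\eta'})\big).
\]
The numbers $1/w_\CR$ are proportional to the invariant volumes of the orbits $\CR$. Summing over $\CR$, and dividing by the result for $t=1$, gives $r(q',q)>0$ and \eqref{eq:formsequi}.

Let $\ell$ be a large prime not dividing the discriminant of $q'$. The orthogonal complement of a representation over $\BZ_\ell$ is unimodular of rank at least three, so it contains a hyperbolic plane. The spin group of this plane provides the cocharacter in (S2). Thus all but $O(\log T)$ primes are split, and (H2) holds when $R$ is a fixed positive power of $T$.

Take for the $f_i$ the equations of $X$ and $Z$, and put $Z_p=\CZ(\overline\BF_p)$. After enlarging $e$ by a bounded amount, this is a sieve datum. Each $Z_p$ has dimension at most $d-2$ and bounded degree. So by (L1), the reductions of primitive points modulo large primes are movable, and $\rho_p\ll p^{-2}$. Theorem \ref{thm:main}, with $R$ a small power of $T$, now gives hypothesis (c) of Lemma \ref{le:small}. Hypothesis (b) follows from \eqref{eq:formsequi}. The lemma yields the asymptotic formula.

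If no $\rho_p$ equals one, then $\prod_p(1-\rho_p)\gg1$ by (L2) and the bound $\rho_p\ll p^{-2}$. This gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:ternary}}
We may assume that $m$ is large, and we take $T=m$. As $m$ is square-free, all its representations over $\BZ$ and over $\BZ_p$ are primitive. We need Duke's theorem with polynomial dependence on the modulus: for some $A,\eta>0$,
\begin{equation}\label{eq:duke}
\mu\{x\equiv\xi\bmod t\}=\sigma(\xi,t)+O(t^Am^{-\eta}).
\end{equation}

We recall how this follows from the literature. The series $\Theta(\tau)=\sum_{x\equiv\xi\bmod t}\exp(2\pi iq(x)\tau)$ has weight $3/2$ on $\Gamma_1(L)$, with $L\ll t^2$. Let $\Theta_0$ be its average over the genus of the coset $\xi+t\BZ^3$. By Siegel's formula for cosets \cite{Shi}, the $m$-th coefficient of $\Theta_0$ is a product of local densities. It therefore equals $\sigma(\xi,t)r_0(m)$, where $r_0(m)$ is the value for $t=1$. By Siegel's bound, $r_0(m)\gg_\varepsilon m^{1/2-\varepsilon}$ (see \cite{DSP}).

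The difference $\Theta-\Theta_0$ is a cusp form. Its Petersson norm is $O(t^{O(1)})$, as one sees by expanding at each cusp with the theta transformation formula. Decompose it orthogonally by characters, and split off the span of the unary theta series. We may assume $m>L$, since otherwise \eqref{eq:duke} is trivial. The unary series then do not contribute, because $m$ is square-free. For a cusp form $\Psi$ of level $L$ orthogonal to them, the Duke--Iwaniec bound in the uniform form of \cite[Corollary 2]{BH} shows that the coefficient at a square-free $m$ is $O(\|\Psi\|L^{O(1)}m^{1/2-\eta_0})$, with an absolute $\eta_0>0$. Dividing by the result for $t=1$ gives \eqref{eq:duke}.

Let $\chi$ be the character of the imaginary quadratic field $\BQ(\sqrt{-m\det q})$. At a large prime $\ell$ with $\chi(\ell)=1$, the orthogonal complement of a representation is a hyperbolic plane, so $\ell$ is split. By \cite{QRH}, no Dirichlet $L$-function vanishes in $\operatorname{Re}s>11/12$. The explicit formula then gives
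\[
\sum_{Q\leq\ell\leq2Q}\chi(\ell)\log\ell\ll Q^{11/12}\log^2(mQ).
\]
So (H2) holds for large $m$ when $R$ is a fixed positive power of $m$.

Take for the $f_i$ the equations of $X$ together with $f$ and $g$, and let $Z_p$ be their zero locus modulo $p$. The set $\{f=g=0\}$ has dimension at most one over $\BQ$ and modulo all large primes. So by (L1), the reductions of our points modulo large primes are movable, and $\rho_p\ll p^{-1}$.

The map $q:\{f=g=0\}\to\BA^1_\BZ$ has finite generic fibre. Hence there is a non-zero $h\in\BZ[u]$, independent of $m$, such that $Z$ is finite when $h(m)\neq0$, and $Z_p$ is finite of bounded size when $p\nmid h(m)$. So we have a sieve datum, and hypothesis (a) of Lemma \ref{le:small} holds with $\Delta=|h(m)|$. Hypothesis (b) follows from \eqref{eq:duke}, and (c) from Theorem \ref{thm:main}. The lemma gives the result. \qed

\begin{thebibliography}{99}
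\bibitem{Bar} B. Barrios, \emph{An upper bound for the generalized greatest common divisor of rational points}, arXiv:2411.06050.
\bibitem{BO} Y. Benoist and H. Oh, \emph{Effective equidistribution of $S$-integral points on symmetric varieties}, Ann. Inst. Fourier 62 (2012).
\bibitem{Bha} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.
\bibitem{BH} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. reine angew. Math. 621 (2008); addendum, ibid. 694 (2014).
\bibitem{BR} M. Borovoi and Z. Rudnick, \emph{Hardy--Littlewood varieties and semisimple groups}, Invent. Math. 119 (1995).
\bibitem{BG} T. Browning and A. Gorodnik, \emph{Power-free values of polynomials on symmetric varieties}, Proc. Lond. Math. Soc. 114 (2017).
\bibitem{BHB} T. Browning and R. Heath-Brown, \emph{The geometric sieve for quadrics}, Forum Math. 33 (2021).
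\bibitem{CH1} Y. Cao and Z. Huang, \emph{Arithmetic purity of strong approximation for semi-simple simply connected groups}, Compos. Math. 156 (2020).
\bibitem{CH2} Y. Cao and Z. Huang, \emph{Arithmetic purity of the Hardy--Littlewood property and geometric sieve for affine quadrics}, arXiv:2003.07287.
\bibitem{CHZ} Y. Cao, Z. Huang and R. Zhang, \emph{Effective equidistribution, arithmetic purity of strong approximation, and geometric sieve for affine quadrics}, arXiv preprint, September 2025.
\bibitem{Clo} L. Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. 151 (2003).
\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. reine angew. Math. 387 (1988).
\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988).
\bibitem{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. 99 (1990).
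\bibitem{ELMW} M. Einsiedler, E. Lindenstrauss, A. Mohammadi and A. Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.
\bibitem{EMMV} M. Einsiedler, G. Margulis, A. Mohammadi and A. Venkatesh, \emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. 33 (2020).
\bibitem{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991).
\bibitem{EMV} J. Ellenberg, P. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.
\bibitem{EV} J. Ellenberg and A. Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. 171 (2008).
\bibitem{EMS} A. Eskin, S. Mozes and N. Shah, \emph{Unipotent flows and counting lattice points on homogeneous varieties}, Ann. of Math. 143 (1996).
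\bibitem{GFP} N. Garc\'ia-Fritz and H. Pasten, \emph{A criterion for non-density of integral points}, arXiv:2311.17701.
\bibitem{Hei} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983).
\bibitem{Her} G. Hermann, \emph{Die Frage der endlich vielen Schritte in der Theorie der Polynomideale}, Math. Ann. 95 (1926).
\bibitem{Kne} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).
\bibitem{Luna} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975).
\bibitem{QRH} OpenAI, \emph{The Quasi-Riemann Hypothesis (alternate $11/12$ proof)}, preprint, October 2026, \texttt{github.com/openai/math}.
\bibitem{Poo} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003).
\bibitem{Shi} G. Shimura, \emph{Inhomogeneous quadratic forms and triangular numbers}, Amer. J. Math. 126 (2004).
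\bibitem{Wit} O. Wittenberg, \emph{Rational points and zero-cycles on rationally connected varieties over number fields}, Proc. Sympos. Pure Math. 97.2 (2018).
\end{thebibliography}

\end{document}
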